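# A short proof of the Bernstein- and Markov-type inequalities for rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kalmykov, Nagy and Totik on the derivatives of rational functions on $C^2$ Jordan curves and arcs. After magnification about a point of the curve, the Bernstein–Walsh estimate becomes $|f(w)|\le e^{|\operatorname{Im}w|}$, and Bernstein's inequality for entire functions gives the sharp constant. The same argument yields the inequalities for higher derivatives and the Markov-type inequality. Sharpness is also proved, with no additional poles.

**Contents.** 1. Introduction. 2. Results. 3. Preliminaries. 4. The Bernstein-type inequality on curves. 5. The Bernstein-type inequality on arcs. 6. The Markov-type inequality. 7. Proof of the sharpness. 8. Several components.

## 1. Introduction

If a polynomial of degree $n$ is bounded by $1$ on $[-1,1]$, then its derivative there is bounded by $n/\sqrt{1-x^2}$ (Bernstein) and by $n^2$ (Markov). Asymptotically sharp analogues for polynomials were found by Nagy and Totik [11] on $C^2$ Jordan curves, by Kalmykov and Nagy [7] on analytic arcs, and by Totik [14] on $C^2$ arcs. For rational functions on a circle the sharp inequality is due to Borwein and Erdélyi [2]. Kalmykov, Nagy and Totik [8] settled the case of rational functions on an arbitrary $C^2$ curve or arc. The survey [9] has further history.

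The proof in [8], the only one we know of, passes from the circle to analytic curves, then to analytic arcs, to $C^2$ arcs, and finally to $C^2$ curves. It uses the Borwein–Erdélyi inequality, a Gonchar–Grigorjan estimate, fast decreasing polynomials, and the stability of normal derivatives of Green's functions under perturbation of the arc. Sharpness is derived there from a refined form of Hilbert's lemniscate theorem.

None of these tools is needed below. It is classical that the Bernstein–Walsh estimate, combined with Cauchy's formula on a circle of radius $1/n$, gives the right order of magnitude for the derivative (see [8, Proposition 3.1]). Our observation is that the Bernstein–Walsh estimate already contains the right constant. One only has to replace Cauchy's estimate by Bernstein's inequality for entire functions. Apart from basic function theory, the one result we quote is the Kellogg–Warschawski theorem, which [8] also uses.

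Several ingredients come from earlier work.

- Rescaling polynomials to entire functions of exponential type goes back to Bernstein. It is an established way to find sharp constants [6], [10] and local limits of extremal polynomials (see [3] and the work of Lubinsky discussed there).
- Closest in spirit is Tao's local Bernstein theory [13], which treats functions that are real on a segment. That paper also points to Montel's theorem as a qualitative means of localization.
- Opening an arc by the Joukowskii map is taken from [15], [7], [8], and the quadratic substitution at an endpoint from [14], [8].
- Our extremal functions are weighted rational functions of Faber–Dzhrbashyan type [5]. Weighted Faber polynomials are used on arcs in a similar way in [15] and [4].

## 2. Results

Let $\Gamma\subset\mathbf C$ be a Jordan curve or arc of class $C^2$, meaning that it has a $C^2$ parametrization with non-vanishing derivative. Orient $\Gamma$, counterclockwise if it is a curve. We write $\tau(z)$ for the unit tangent and $\mathbf n_\pm(z)=\mp i\tau(z)$ for the two unit normals. For a curve, $\mathbf n_-$ points into the inner domain $G_-$, and $\mathbf n_+$ into the outer domain $G_+$, which contains $\infty$. The supremum norm on a set $K$ is $\|\cdot\|_K$.

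For $a\in\overline{\mathbf C}\setminus\Gamma$, let $g(z,a)$ be the Green's function with pole at $a$ of the component of $\overline{\mathbf C}\setminus\Gamma$ that contains $a$. Off that component we set it equal to $0$.

Fix a closed subset $Z$ of the Riemann sphere $\overline{\mathbf C}$ that is disjoint from $\Gamma$. For a list $\mathbf a=(a_1,\dots,a_n)\in Z^n$, let $\mathcal R(\mathbf a)$ be the space of rational functions whose poles, counted with multiplicity and including a possible pole at $\infty$, are among the $a_j$. Put

$$
M_\pm(z)=\sum_{j=1}^n\frac{\partial g(z,a_j)}{\partial\mathbf n_\pm},\qquad M(z)=\max\bigl(M_+(z),M_-(z)\bigr).
$$

On a curve, only the poles in $G_\pm$ contribute to $M_\pm$. Throughout, $k\ge1$ is a fixed integer. In Theorems 2.1–2.3, $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $\mathbf a\in Z^n$ and $R\in\mathcal R(\mathbf a)$.

**Theorem 2.1.** *If $\Gamma$ is a $C^2$ Jordan curve, then*

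$$
|R^{(k)}(z_0)|\le(1+o(1))\,M(z_0)^k\,\|R\|_\Gamma \tag{2.1}
$$

*uniformly in $z_0\in\Gamma$.*

**Theorem 2.2.** *If $\Gamma$ is a $C^2$ Jordan arc, then (2.1) holds uniformly on every closed subarc $J$ that contains neither endpoint.*

For an endpoint $A$ of an arc define

$$
\Omega_a(A)=\lim_{z\to A,\ z\in\Gamma}\sqrt{|z-A|}\,\frac{\partial g(z,a)}{\partial\mathbf n_\pm},\qquad \Omega(A)=\sum_{j=1}^n\Omega_{a_j}(A). \tag{2.2}
$$

**Theorem 2.3.** *Let $\Gamma$ be a $C^2$ Jordan arc with endpoints $A$ and $B$. The limit in (2.2) exists and is the same for both signs. If $U$ is a closed neighborhood of $A$ with $B\notin U$, then*

$$
\|R^{(k)}\|_{\Gamma\cap U}\le(1+o(1))\frac{2^k}{(2k-1)!!}\,\Omega(A)^{2k}\,\|R\|_\Gamma. \tag{2.3}
$$

*Consequently,*

$$
\|R^{(k)}\|_{\Gamma}\le(1+o(1))\frac{2^k}{(2k-1)!!}\max\bigl(\Omega(A),\Omega(B)\bigr)^{2k}\,\|R\|_\Gamma. \tag{2.4}
$$

**Theorem 2.4.** *Let lists $\mathbf a_n\in Z^n$, $n=1,2,\dots$, be given. Consider any one of the inequalities (2.1), (2.3), (2.4), the first at a fixed point $z_0$ that is not an endpoint. Then there are rational functions $R_n$, with poles exactly $\mathbf a_n$, for which the ratio of the two sides tends to $1$.*

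For $k=1$, Theorems 2.1 and 2.2 are Theorems 2.1 and 2.4 of [8]. Theorem 2.3 contains the inequalities in Theorems 2.7 and 2.8 of [8], and Theorem 2.4 contains the sharpness statements in Theorems 2.3, 2.6 and 2.8 there.

The statements above are slightly stronger in two ways. In [8] the higher-order and Markov-type inequalities are proved for finitely many fixed poles, whereas here the poles may move in $Z$. Also, the extremal functions for (2.1) in [8] are allowed $o(n)$ extra poles.

The proof is arranged as follows.

- Section 3 proves a limit form of Bernstein's inequality and a local form of the Bernstein–Walsh estimate. Theorem 2.1 follows at once in Section 4.
- Sections 5 and 6 obtain Theorems 2.2 and 2.3 from the same two facts by changes of variable.
- Section 7 constructs rational functions whose magnifications tend to $e^{\pm iw}$ or $\cos w$.
- Section 8 extends the inequalities to finite unions of curves and arcs.

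## 3. Preliminaries

We write $\mathbf D$ for the unit disk and $\mathbf T$ for the unit circle.

### 3.1. Bernstein's inequality for entire functions

Call a sequence of functions $f_n$ *admissible* if, for every $\rho>0$, the $f_n$ are holomorphic on $|w|\le\rho$ for large $n$ and

$$
\log|f_n(w)|\le|\operatorname{Im}w|+o(1)\qquad\text{uniformly for }|w|\le\rho .
$$

**Proposition 3.1.** *If $(f_n)$ is admissible, then $\limsup_{n}|f_n^{(k)}(0)|\le1$ for every $k$.*

**Proof.** By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly to an entire function $f$ with $|f(w)|\le e^{|\operatorname{Im}w|}$. It suffices to show that $f'$ obeys the same bound, since then all derivatives do. This is Bernstein's inequality [1, Chapter 11], and we recall its classical proof.

Integrate $f(w+\zeta)/(\zeta^2\cos\zeta)$ over the boundary of the square $|\operatorname{Re}\zeta|,|\operatorname{Im}\zeta|\le m\pi$, where $m$ is a positive integer. On this boundary $|\cos\zeta|\ge e^{|\operatorname{Im}\zeta|}/3$, so the integral is $O(1/m)$. As $m\to\infty$, the residue theorem gives

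$$
f'(w)=\sum_{j\in\mathbf Z}\frac{(-1)^j}{t_j^2}\,f(w+t_j),\qquad t_j=\left(j+\tfrac12\right)\pi .
$$

The choice $f=\sin$, $w=0$ shows that $\sum t_j^{-2}=1$. Hence $|f'(w)|\le e^{|\operatorname{Im}w|}$. ∎

### 3.2. Conformal maps and Green's functions

In the rest of this section $\Gamma$ is a $C^2$ Jordan curve. We use the following form of the Kellogg–Warschawski theorem [12, Theorems 2.6, 3.5 and 3.6].

> A conformal map $\varphi$ of $\mathbf D$ onto the inner domain $G$ of a $C^2$ Jordan curve extends to a homeomorphism of $\overline{\mathbf D}$ onto $\overline G$. Its derivative extends to a zero-free function on $\overline{\mathbf D}$ that is Hölder continuous with exponent $1/2$.

It follows that the difference quotient

$$
\Delta(t,v)=\frac{\varphi(t)-\varphi(v)}{t-v}=\int_0^1\varphi'\bigl(v+s(t-v)\bigr)\,ds,\qquad \Delta(v,v)=\varphi'(v), \tag{3.1}
$$

is zero-free and Hölder $1/2$ on $\overline{\mathbf D}\times\overline{\mathbf D}$. So $\Phi=\varphi^{-1}$ satisfies

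$$
\Phi(z)-\Phi(z_0)=\Phi'(z_0)(z-z_0)+o(|z-z_0|),\qquad z\to z_0,\ z\in\overline G, \tag{3.2}
$$

uniformly in $z_0\in\Gamma$, where $\Phi'$ is continuous and zero-free on $\Gamma$. A preliminary Möbius transformation shows that the same holds for a conformal map $\Phi$ of the outer domain onto $\mathbf D$.

Now let $G$ be either of $G_\pm$, let $\mathbf n$ be the normal pointing into $G$, and let $\Phi:G\to\mathbf D$ be conformal. For $a\in G$ and $z\in\overline G$ we have

$$
g(z,a)=-\log|b_a(z)|,\qquad b_a(z)=\frac{\Phi(z)-\Phi(a)}{1-\overline{\Phi(a)}\,\Phi(z)} .
$$

**Proposition 3.2.** *The functions $\omega_a=\partial g(\cdot,a)/\partial\mathbf n$, $a\in Z\cap G$, are equicontinuous on $\Gamma$ and lie between two positive constants. As $z\to z_0$ within $\overline G$,*

$$
\log\frac{b_a(z_0)}{b_a(z)}=\omega_a(z_0)\,\frac{z-z_0}{\mathbf n(z_0)}+o(|z-z_0|), \tag{3.3}
$$

*uniformly in $z_0\in\Gamma$ and $a\in Z\cap G$.*

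**Proof.** The points $\alpha=\Phi(a)$ lie in a compact subset of $\mathbf D$. So the logarithmic derivative of $(t-\alpha)/(1-\bar\alpha t)$ is holomorphic and uniformly bounded in a fixed neighborhood of $\mathbf T$. On $\mathbf T$ it equals $(1-|\alpha|^2)/(t|t-\alpha|^2)$.

By (3.2), $\Phi$ takes the inner normal to the inner normal, that is, $\Phi'(z_0)\mathbf n(z_0)=-|\Phi'(z_0)|\Phi(z_0)$. Hence Taylor's formula and (3.2) give (3.3) with

$$
\omega_a(z_0)=|\Phi'(z_0)|\,\frac{1-|\alpha|^2}{|\Phi(z_0)-\alpha|^2}.
$$

The real part of the left side of (3.3) is $g(z,a)$, so this $\omega_a$ is indeed the normal derivative. The bounds and the equicontinuity can be read off from the formula. ∎

In particular, with constants $c,C>0$ that depend only on $\Gamma$ and $Z$,

$$
cn\le M\le Cn\ \text{ on }\Gamma,\qquad\text{and the functions } M/n\text{ are equicontinuous.} \tag{3.4}
$$

### 3.3. A local Bernstein–Walsh estimate

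**Proposition 3.3.** *If $R\in\mathcal R(\mathbf a)$ and $\|R\|_\Gamma\le1$, then, as $z\to z_0\in\Gamma$,*

$$
\log|R(z)|\le M(z_0)\left(\Bigl|\operatorname{Im}\frac{z-z_0}{\tau(z_0)}\Bigr|+o(|z-z_0|)\right), \tag{3.5}
$$

*where the error term is uniform in $n$, $\mathbf a$, $R$ and $z_0$.*

**Proof.** The function $\log|R|-\sum_j g(\cdot,a_j)$ is bounded above near each $a_j$, so it extends subharmonically to $G_+$ and to $G_-$. Its boundary values are at most $0$. For $z\in\overline{G_\pm}$, the maximum principle and the real part of (3.3) therefore give

$$
\log|R(z)|\le\sum_j g(z,a_j)\le M_\pm(z_0)\operatorname{Re}\frac{z-z_0}{\mathbf n_\pm(z_0)}+n\cdot o(|z-z_0|).
$$

Now use $\mathbf n_\pm=\mp i\tau$, $0\le M_\pm\le M$ and $n\le M/c$. ∎

## 4. The Bernstein-type inequality on curves

Take arbitrary $\mathbf a_n\in Z^n$, $z_n\in\Gamma$ and $R_n\in\mathcal R(\mathbf a_n)$ with $\|R_n\|_\Gamma=1$. Let $M_n=M(z_n)$ be formed with $\mathbf a_n$, and put

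$$
f_n(w)=R_n\Bigl(z_n+\frac{\tau(z_n)\,w}{M_n}\Bigr). \tag{4.1}
$$

Since $M_n\to\infty$ and the poles stay away from $\Gamma$, estimate (3.5) says that $(f_n)$ is admissible. By Proposition 3.1,

$$
\limsup_{n\to\infty}\frac{|R_n^{(k)}(z_n)|}{M_n^k}=\limsup_{n\to\infty}|f_n^{(k)}(0)|\le1 .
$$

The three sequences were arbitrary, so this proves Theorem 2.1 with all the uniformity claimed. ∎

## 5. The Bernstein-type inequality on arcs

Let $\Gamma$ be a $C^2$ arc. All our statements are invariant under maps $z\mapsto\lambda z+\mu$, so we may take $A=1$ and $B=-1$. Let $F(u)=(u+1/u)/2$ and $\Gamma^*=F^{-1}(\Gamma)$.

**Proposition 5.1.** *The set $\Gamma^*$ is a $C^2$ Jordan curve. Each of its complementary domains $G_\pm^*$ is mapped by $F$ conformally onto $\overline{\mathbf C}\setminus\Gamma$, and $u\mapsto1/u$ interchanges the two domains.*

**Proof.** Let $\gamma:[-1,1]\to\Gamma$ be a $C^2$ parametrization with $\gamma'\ne0$ and $\gamma(\pm1)=\pm1$. The difference quotients $(\gamma(t)\mp1)/(t\mp1)$ are zero-free on $[-1,1]$. They are $C^1$, being averages of $\gamma'$ as in (3.1). Hence $\gamma(t)^2-1=(t^2-1)p(t)^2$ with a zero-free $C^1$ function $p$. Put

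$$
u(\theta)=\gamma(\cos\theta)+i\,p(\cos\theta)\sin\theta .
$$

The numbers $u(\theta)$ and $u(-\theta)$ have product $1$ and sum $2\gamma(\cos\theta)$. So they are the solutions of $F(u)=\gamma(\cos\theta)$, and they are distinct unless $\sin\theta=0$. Thus $u$ is a $C^1$ bijection of $\mathbf R/2\pi\mathbf Z$ onto $\Gamma^*$.

Differentiate $F(u(\theta))=\gamma(\cos\theta)$ and use $F'(u)=(u-1/u)/(2u)$. This gives

$$
u'(\theta)=i\,u(\theta)\,\frac{\gamma'(\cos\theta)}{p(\cos\theta)},
$$

first for $\sin\theta\neq0$ and then everywhere by continuity. The right side is $C^1$ and zero-free, so $\Gamma^*$ is a $C^2$ Jordan curve.

Finally, $F:\overline{\mathbf C}\setminus\Gamma^*\to\overline{\mathbf C}\setminus\Gamma$ is an unbranched two-sheeted covering of a connected set. The covering space has two components, so each of them is a single sheet. Since $F(1/u)=F(u)$, the map $u\mapsto 1/u$ swaps them. ∎

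For $a\in Z$ let $a^\pm$ be its preimage in $G_\pm^*$. If $R\in\mathcal R(\mathbf a)$, then the poles of $R\circ F$ are among the $2n$ points $a_j^\pm\in F^{-1}(Z)$, and $\|R\circ F\|_{\Gamma^*}=\|R\|_\Gamma$. A star will mark quantities formed with $\Gamma^*$ and these $2n$ points.

By conformal invariance, $g^*(u,a^\pm)=g(F(u),a)$ on $G_\pm^*$. At a point $u\in\Gamma^*\setminus\{\pm1\}$ the map $F$ is conformal, and it takes the two normals at $u$ to the two normals at $z=F(u)$. Therefore

$$
\left\{\frac{\partial g^*(u,a^+)}{\partial\mathbf n_+},\ \frac{\partial g^*(u,a^-)}{\partial\mathbf n_-}\right\}
=|F'(u)|\left\{\frac{\partial g(z,a)}{\partial\mathbf n_+},\ \frac{\partial g(z,a)}{\partial\mathbf n_-}\right\}. \tag{5.1}
$$

The way the two pairs are matched does not depend on $a$. By Proposition 5.1, the matching is reversed when $u$ is replaced by $1/u$. Summing over the poles, we get $M^*(u)=|F'(u)|M(z)$.

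**Proof of Theorem 2.2.** Let $z_0=F(u_0)\in J$. Then $|F'(u_0)|$ lies between two positive constants, so $M(z_0)$ is comparable to $n$. Uniformly in $z_0\in J$, every $z$ near $z_0$ can be written as $F(u)$ with

$$
u-u_0=\frac{z-z_0}{F'(u_0)}+O(|z-z_0|^2).
$$

Moreover, $F'(u_0)\tau^*(u_0)=\pm|F'(u_0)|\tau(z_0)$. Substituting these relations into (3.5) for $R\circ F$ at $u_0$, we obtain (3.5) for $R$ at $z_0$, uniformly in $z_0\in J$. Section 4 now applies word for word, with $z_n\in J$. ∎

## 6. The Markov-type inequality

We keep the notation of Section 5. As $z\to1$, both of its preimages $u$ tend to $1$, and $\sqrt{|z-1|}/|F'(u)|\to1/\sqrt2$. By choosing the preimage, we can match either entry on the right of (5.1) with either entry on the left. The entries on the left are continuous on $\Gamma^*$. Hence both limits in (2.2) exist, and each satisfies

$$
\sqrt2\,\Omega_a(A)=\frac{\partial g^*(1,a^+)}{\partial\mathbf n_+}=\frac{\partial g^*(1,a^-)}{\partial\mathbf n_-}.
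$$

Take arbitrary $\mathbf a_n\in Z^n$, $z_n\in\Gamma\cap U$ and $R_n\in\mathcal R(\mathbf a_n)$ with $\|R_n\|_\Gamma=1$. Put $N_n=M^*(1)=\sqrt2\,\Omega(A)$, which is comparable to $n$. Inequality (2.3) amounts to

$$
\limsup_{n\to\infty}\ (2k-1)!!\,\frac{|R_n^{(k)}(z_n)|}{N_n^{2k}}\le1. \tag{6.1}
$$

Passing to subsequences, we may assume that $z_n$ converges. If the limit is not $1$, then $R_n^{(k)}(z_n)=O(n^k)$ by Theorem 2.2, and (6.1) is clear. So let $z_n\to1$.

Write $z_n=1+\sigma_n^2x_n^2/2$ with $x_n\ge0$ and $|\sigma_n|=1$, taking $\sigma_n=\tau^*(1)$ if $z_n=1$. Define

$$
f_n(w)=R_n\Bigl(z_n+\frac{\sigma_n^2w^2}{2N_n^2}\Bigr). \tag{6.2}
$$

Comparing Taylor coefficients gives

$$
|f_n^{(2k)}(0)|=\frac{(2k)!}{2^k\,k!}\,\frac{|R_n^{(k)}(z_n)|}{N_n^{2k}}=(2k-1)!!\,\frac{|R_n^{(k)}(z_n)|}{N_n^{2k}} .
$$

By Proposition 3.1, it only remains to show that $(f_n)$ is admissible.

The function $\psi(s)=1+s^2/2+s\sqrt{1+s^2/4}$ is holomorphic near $0$. It satisfies $\psi(0)=\psi'(0)=1$ and $F(\psi(s))=1+s^2/2$. So $u_n=\psi(\sigma_nx_n)$ lies on $\Gamma^*$ and tends to $1$. If $z_n\neq1$, then $u_n-1=\sigma_nx_n(1+o(1))$ is a short chord of the smooth curve $\Gamma^*$. In all cases, therefore,

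$$
\operatorname{Im}\frac{\sigma_n}{\tau^*(u_n)}\to0. \tag{6.3}
$$

For $|w|\le\rho$ put $h=w/N_n$ and $d=\sqrt{x_n^2+h^2}-x_n$, using a root with non-negative real part. Then

$$
|d|\le|h|,\qquad|\operatorname{Im}d|\le|\operatorname{Im}h|. \tag{6.4}
$$

The first inequality holds because $d(d+2x_n)=h^2$ and $|d|\le|d+2x_n|$. The second holds because

$$
2(\operatorname{Im}d)^2=|x_n^2+h^2|-\operatorname{Re}(x_n^2+h^2)\le|h^2|-\operatorname{Re}(h^2)=2(\operatorname{Im}h)^2 .
$$

The point $u=\psi(\sigma_n(x_n+d))$ satisfies $R_n(F(u))=f_n(w)$ and $u-u_n=\sigma_nd\,(1+o(1))$, uniformly in $w$. Apply (3.5) to $R_n\circ F$ at $u_n$, and use (6.3) and (6.4). Since $M^*(u_n)/N_n\to1$ by (3.4), we get

$$
\log|f_n(w)|\le M^*(u_n)\bigl(|\operatorname{Im}h|+o(|h|)\bigr)=|\operatorname{Im}w|+o(1).
$$

This proves (2.3). Together with its counterpart at $B$, it gives (2.4). ∎

## 7. Proof of the sharpness

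### 7.1. Rational functions that peak at a point

Let $\Gamma$ be a $C^2$ Jordan curve, let $z_0\in\Gamma$, and let $M_n=M(z_0)$ be formed with $\mathbf a_n$. After splitting the sequence in two, we may assume that the maximum defining $M_n$ is always attained by the poles in the same domain $G\in\{G_+,G_-\}$. Let $\mathbf n$ be the normal at $z_0$ that points into $G$.

**Proposition 7.1.** *There are rational functions $S_n$, with poles among the entries of $\mathbf a_n$ that lie in $G$, such that*

(i) *$\|S_n\|_\Gamma\le1+o(1)$;*

(ii) *$S_n\to0$ uniformly on $\Gamma$ outside any neighborhood of $z_0$;*

(iii) *$S_n(\zeta_n)\to e^{ix}$ whenever $x\in\mathbf R$ and $\zeta_n=z_0+i\mathbf n\,(x+o(1))/M_n\in\Gamma$.*

Since $i\mathbf n=\pm\tau(z_0)$, points $\zeta_n$ as in (iii) exist for every real $x$.

**Proof.** In the notation of Section 3.2, let

$$
H_n(z)=\prod_{a_j\in G}\frac{b_{a_j}(z_0)}{b_{a_j}(z)} .
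$$

Then $|H_n|=1$ on $\Gamma$, and $H_n(\zeta_n)\to e^{ix}$ by (3.3). The number of factors tends to infinity, because $M_n$ does. We claim that for every fixed polynomial $P$ there are rational functions $S_n$ with the permitted poles such that

$$
\|(P\circ\Phi)H_n-S_n\|_\Gamma\to0. \tag{7.1}
$$

This claim is invariant under Möbius transformations, so in proving it we may assume that $G$ is bounded. Let $\varphi=\Phi^{-1}$. The function $\beta_n=H_n\circ\varphi$ is the reciprocal of a Blaschke product whose zeros lie in a fixed compact subset of $\mathbf D$. Hence $\beta_n\to0$ uniformly on $2\le|t|\le\infty$. Moving the contour to $|t|=2$ shows that $\int_{\mathbf T}\beta_n(t)t^l\,dt\to0$ for every integer $l$. Since $|\beta_n|=1$ on $\mathbf T$ and trigonometric polynomials are dense in $L^1(\mathbf T)$, it follows that

$$
\int_{\mathbf T}\beta_n(t)K(t)\,dt\to0\quad\text{uniformly for $K$ in any compact subset of }L^1(\mathbf T). \tag{7.2}
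$$

Let $S_n$ be the sum of the principal parts of $(P\circ\Phi)H_n$ in $G$. It is holomorphic outside $G$ and vanishes at $\infty$, so its Cauchy integral over $\Gamma$ vanishes in $G$. For $z=\varphi(v)\in G$, Cauchy's formula therefore gives

$$
\begin{aligned}
\bigl((P\circ\Phi)H_n-S_n\bigr)(z)
&=\frac1{2\pi i}\int_{\mathbf T}\beta_n(t)\,\frac{P(t)\varphi'(t)}{\varphi(t)-\varphi(v)}\,dt\\
&=P(v)\beta_n(\infty)+\frac1{2\pi i}\int_{\mathbf T}\beta_n(t)K_v(t)\,dt,
\end{aligned}
$$

where, with $\Delta$ from (3.1),

$$
K_v(t)=\frac1{t-v}\left(\frac{P(t)\varphi'(t)}{\Delta(t,v)}-P(v)\right).
$$

The expression in parentheses is Hölder $1/2$ on $\overline{\mathbf D}\times\overline{\mathbf D}$ and vanishes for $t=v$. Thus $K_v(t)=O(|t-v|^{-1/2})$, and the $K_v$ are uniformly integrable on $\mathbf T$. Consequently $v\mapsto K_v$ is continuous from $\overline{\mathbf D}$ to $L^1(\mathbf T)$, and its range is compact. By (7.2), $(P\circ\Phi)H_n-S_n\to0$ uniformly in $G$, and hence on $\Gamma$ by continuity. This proves (7.1).

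Now take $P_m(t)=\bigl((1+\overline{\Phi(z_0)}\,t)/2\bigr)^m$. If $m_n\to\infty$ slowly enough, then $m_n=o(n)$, and (7.1) provides $S_n$ with

$$
\|(P_{m_n}\circ\Phi)H_n-S_n\|_\Gamma\to0 .
$$

On $\Gamma$ the factor $P_{m_n}\circ\Phi$ is bounded by $1$, and it tends to $0$ uniformly away from $z_0$. At $\zeta_n$ it equals $1+O(m_n/n)$. This gives (i)–(iii). ∎

### 7.2. Proof of Theorem 2.4

We use the following remark. Let $(f_n)$ be admissible, let $f$ be entire, and suppose that for every real $x$ there are $w_n\to x$ with $f_n(w_n)\to f(x)$. Then every subsequential limit of $(f_n)$ agrees with $f$ on $\mathbf R$, hence everywhere. By Montel's theorem, $f_n\to f$ locally uniformly, together with all derivatives.

Below, (4.1) and (6.2) are formed with $R_n/\|R_n\|_\Gamma$. They are admissible by Sections 4–6.

*A point of a curve.* Take $R_n=S_n$. By (i) and (iii), $\|R_n\|_\Gamma\to1$. By (iii) and the remark, the functions (4.1) with $z_n=z_0$ tend to $e^{iw}$ or to $e^{-iw}$. Hence $|f_n^{(k)}(0)|\to1$, which is asymptotic equality in (2.1).

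*An inner point of an arc.* Let $z_0=F(u_0)$. Apply Proposition 7.1 to $\Gamma^*$, the point $u_0$ and the $2n$ points $a_j^\pm$, and define $R_n$ by

$$
R_n(F(u))=S_n(u)+S_n(1/u). \tag{7.3}
$$

The right side is invariant under $u\mapsto1/u$, so $R_n$ is a rational function. On the closure of the domain $G$ that carries the poles of $S_n$, the second term has no poles. Since $F$ maps $G$ conformally onto $\overline{\mathbf C}\setminus\Gamma$, we have $R_n\in\mathcal R(\mathbf a_n)$.

As $u_0\ne1/u_0$, the points $u$ and $1/u$ cannot both be near $u_0$. So (i)–(iii) give $R_n(F(\zeta_n))\to e^{ix}$ and $\|R_n\|_\Gamma\to1$. Moreover, since $M^*(u_0)=|F'(u_0)|M(z_0)$,

$$
F(\zeta_n)=z_0\pm\tau(z_0)\,\frac{x+o(1)}{M(z_0)}
$$

with a fixed sign. We conclude as for a curve.

*An endpoint.* Use (7.3) with $u_0=1$. If $\zeta_n$ is as in (iii), then so is $1/\zeta_n$, with $-x$ in place of $x$. Hence $R_n(F(\zeta_n))\to2\cos x$, and with (i) this gives $\|R_n\|_\Gamma\to2$. Also

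$$
F(\zeta_n)=1+\frac{(\zeta_n-1)^2}{2\zeta_n}=1+\frac{\tau^*(1)^2\,(x+o(1))^2}{2N_n^2}.
$$

By the remark, the functions (6.2) with $z_n=1$ tend to $\cos w$. So $|f_n^{(2k)}(0)|\to1$, which gives asymptotic equality in (2.3). For (2.4), use for each $n$ the endpoint at which $\Omega$ is larger.

Finally, some of the prescribed poles may be missing from $R_n$ or have too low an order. Let $T_n$ be any rational function with poles exactly $\mathbf a_n$. For all but finitely many $\varepsilon$, the function $R_n+\varepsilon T_n$ has exactly these poles. A sufficiently small such $\varepsilon=\varepsilon_n$ does not affect the asymptotics. ∎

## 8. Several components

The argument for the inequalities is local, so it gives a little more.

**Theorem 8.1.** *Let $E$ be a union of finitely many disjoint $C^2$ Jordan curves and arcs, and let $\Gamma$ be one of them. Suppose that every point of the closed set $Z$ lies in a component of $\overline{\mathbf C}\setminus E$ that has $\Gamma$ on its boundary. Form $g$, $M$ and $\Omega$ with the Green's functions of $\overline{\mathbf C}\setminus E$. Then Theorems 2.1–2.3 hold with $\|R\|_E$ in place of $\|R\|_\Gamma$.*

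**Proof.** The maximum principle argument in Proposition 3.3 applies in each component of $\overline{\mathbf C}\setminus E$. If $\Gamma$ is an arc, then (5.1) holds with $g^*$ formed for $F^{-1}(E)$. Beyond this, Sections 4–6 used only two facts about a curve $\Gamma$ and a side $G$ of it. The first is that the $\omega_a$, $a\in Z\cap G$, are equicontinuous and lie between positive constants. The second is the uniform expansion

$$
g(z,a)=\omega_a(z_0)\operatorname{Re}\frac{z-z_0}{\mathbf n(z_0)}+o(|z-z_0|),\qquad z\in\overline G .
$$

To verify them for $E$, let $\Phi:G\to\mathbf D$ be conformal and fix $r<1$ close to $1$. The functions $v_a(t)=g(\Phi^{-1}(t),a)$ are positive and harmonic for $r\le|t|<1$, and they vanish on $\mathbf T$. By continuity and compactness, on $|t|=r$ they lie between two positive constants independent of $a$.

By the maximum principle, the $v_a$ are then uniformly comparable to $\log(1/|t|)$ in this annulus. By reflection in $\mathbf T$, they have uniformly bounded second derivatives near $\mathbf T$. Taylor's formula for $v_a$, combined with (3.2), gives both facts. ∎

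For $Z=\{\infty\}$ and $k=1$, these are the inequalities for unions of arcs and curves conjectured in [9, §§5.2–5.3]. We do not address their sharpness when $E$ has more than one component.
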